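\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Regularity of products of edge ideals]{On the regularity of products of edge ideals of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ and $J$ be the edge ideals of two graphs on the same vertex set. We prove that
$$\reg(IJ)\leq \reg(I)+\reg(J)+1,$$
and that equality occurs for all possible values of $\reg(I)$ and $\reg(J)$. If the graphs have no common edge, then $\reg(IJ)\leq \reg(I)+\reg(J)$. For any edge ideals $I_1,\ldots,I_m$ and positive integers $a_1,\ldots,a_m$ with sum $s$, we show that
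$$\reg(I_1^{a_1}\cdots I_m^{a_m})\leq \reg(I_1)+\cdots+\reg(I_m)+12ms.$$
In contrast with the powers of a single edge ideal, the difference $\reg(I^aJ^b)-2(a+b)$ is not bounded by any function of $\reg(I)$ and $\reg(J)$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Throughout, $S=\mathbb{K}[x_1,\ldots,x_n]$ is a standard graded polynomial ring over an arbitrary field $\mathbb{K}$. The Castelnuovo--Mumford regularity of a finitely generated graded $S$-module $M$ is
$$\reg(M)=\max\{j-i\mid {\rm Tor}_i^S(M,\mathbb{K})_j\neq 0\}.$$

Regularity is subadditive under sums and intersections of monomial ideals. Indeed, by results of Kalai and Meshulam \cite{km} and of Herzog \cite{h}, nonzero proper monomial ideals $I$ and $J$ satisfy
$$\reg(I+J)\leq \reg(I)+\reg(J)-1\quad\text{and}\quad \reg(I\cap J)\leq \reg(I)+\reg(J).$$
Products are more difficult. Conca and Herzog \cite{ch} raised the problem of deciding when
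\begin{equation} \label{sub}
\reg(IJ)\leq \reg(I)+\reg(J).
\end{equation}
Examples of Terai and Sturmfels (see \cite{ch, st}) show that (\ref{sub}) can fail when $I=J$ is generated by squarefree cubic monomials. It is known to hold

$\bullet$ when $\dim S/I\leq 1$ \cite{ch},

$\bullet$ for products of ideals of linear forms, and for polymatroidal ideals \cite{ch},

$\bullet$ for two monomial complete intersections \cite{cmt}.

\medskip

The first nontrivial degree, that of edge ideals, is now well understood when the factors are equal. Herzog, Hibi and Zheng \cite{hhz} showed that having a linear resolution passes from an edge ideal to its powers. Banerjee and Nevo \cite{bn} proved $\reg(I^2)\leq\reg(I)+2$ for every edge ideal $I$. Recently Dupont Garc\'ia and Mart\'inez-Bernal \cite{dm} computed $\reg(I^s)$ for all $s$. Their formula gives the inequality
\begin{equation} \label{pow}
\reg(I^s)\leq 2s+\reg(I)-2,
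\end{equation}
which had been conjectured in \cite{bbh}. For different factors, Banerjee, Das and Selvaraja \cite{bds} obtained combinatorial bounds under the hypothesis $I\subseteq J$. As far as we know, the general case has remained open.

\begin{ques} \label{q}
Let $I$ and $J$ be arbitrary edge ideals in $S$. What is the best upper bound for $\reg(IJ)$ in terms of $\reg(I)$ and $\reg(J)$?
\end{ques}

We answer Question \ref{q} in Section \ref{sec3}. Theorem \ref{main1} states that
$$\reg(IJ)\leq\reg(I)+\reg(J)+1,$$
and Proposition \ref{sharp} shows that this is attained for every pair of values of $\reg(I)$ and $\reg(J)$. Only a common edge of the two graphs can cause (\ref{sub}) to fail. In particular, if two edge ideals have linear resolutions and no common generator, then their product has a linear resolution (Corollary \ref{disj}).

One ingredient is Lemma \ref{bicl}: the regularity of an edge ideal does not increase when the neighbors of a vertex are joined to an arbitrary set of vertices. When that set is the neighborhood of an adjacent vertex, this is due to Banerjee and Nevo \cite{bn}. Our proof extends the intersection argument which Seyed Fakhari \cite[Lemma 3.4]{sf} gave for the second symbolic power. The other ingredient is a decomposition of $(I\cap J)/IJ$ away from the common edges (Lemma \ref{tor}).

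Section \ref{sec4} deals with any number of factors. In Theorem \ref{main2} we prove that
$$\reg(I_1^{a_1}\cdots I_m^{a_m})\leq \reg(I_1)+\cdots+\reg(I_m)+12m(a_1+\cdots+a_m)$$
for edge ideals $I_1,\ldots,I_m$. Thus subadditivity holds up to an error which does not depend on the graphs, and each regularity is counted once, whatever the exponents are. We do not determine the optimal error term here. However, Proposition \ref{mixed} shows that (\ref{pow}) has no analogue for two ideals: for each $k\geq2$ there are edge ideals $I$ and $J$ of regularity two with $\reg(I^kJ^k)\geq 5k-1$.

\section{Preliminaries} \label{sec2}

We fix the notation and collect the known results which are used later.

Graphs are simple, and their vertices are the variables of $S$. Isolated vertices are allowed, but the graphs whose edge ideals we multiply have at least one edge. An edge is identified with the product of its endpoints, and the {\it edge ideal} $I(G)$ is generated by the edges of $G$. An {\it induced matching} is a set of pairwise disjoint edges whose endpoints span no further edge. The {\it independence complex} $\Ind(G)$ consists of the sets of vertices which contain no edge.

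A {\it variable ideal} is an ideal generated by a possibly empty set of variables. For a monomial ideal $K$ we write
$$\rho(K)=\reg(S/K),$$
with $\rho(S)=-\infty$. So $\rho(K)=\reg(K)-1$ if $K$ is nonzero and proper, and $\rho(W)=0$ for a variable ideal $W$. Adjoining variables to $S$ does not change $\rho$. For an exact sequence $0\to M'\to M\to M''\to 0$ of graded modules, we freely use
$$\reg(M)\leq\max\{\reg(M'),\reg(M'')\},\qquad \reg(M')\leq\max\{\reg(M),\reg(M'')+1\}.$$

\begin{lem} \label{known}
Let $K$ and $L$ be proper monomial ideals and let $u$ be a monomial.
\begin{itemize}
\item[(i)] $\rho(K+L)\leq\rho(K)+\rho(L)$, with equality if the generators of $K$ and $L$ involve disjoint sets of variables.
\item[(ii)] $\rho(K\cap L)\leq\rho(K)+\rho(L)+1$.
\item[(iii)] $\rho(K:u)\leq\rho(K)$.
\end{itemize}
\end{lem}

For (i) and (ii) see \cite{km, h}, and for (iii) see \cite{chh}. By (i), adding variables to a monomial ideal does not increase $\rho$.

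The {\it fold lemma} \cite{e} says that if $x\neq y$ and every neighbor of $x$ is a neighbor of $y$, then $\Ind(G)$ is homotopy equivalent to $\Ind(G\setminus y)$. We also need a special case of Takayama's formula \cite{t}. If $\mathbf{a}\in\mathbb{N}^n$ and $\sqrt{K:x^{\mathbf{a}}}=I(F)$ for a graph $F$, then
\begin{equation} \label{tak}
\dim_{\mathbb{K}}H^i_{\mathfrak{m}}(S/K)_{\mathbf{a}}=\dim_{\mathbb{K}}\widetilde{H}_{i-1}(\Ind(F);\mathbb{K}),
\end{equation}
where $\mathfrak{m}=(x_1,\ldots,x_n)$.

We regard a monomial $w$ as a set of $\deg(w)$ {\it copies} of variables, with $\deg_x(w)$ copies of $x$. A product of edges divides $w$ if and only if these edges can be placed on pairwise disjoint pairs of copies.

Finally, let $K\subseteq K'$ be monomial ideals, and divide the monomials in $K'\setminus K$ into classes $X_1,\ldots,X_k$. Suppose that every monomial multiple of an element of $X_i$ lies in $K$ or in some $X_j$ with $j\geq i$. Then $K'/K$ has a filtration whose factors have the classes as bases. We call these factors the {\it modules of the classes}. The regularity of $K'/K$ is at most the largest of their regularities.

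\section{The product of two edge ideals} \label{sec3}

In this section $G$ and $H$ are graphs, $I=I(G)$ and $J=I(H)$. For a vertex $x$, we let $P_x$ and $Q_x$ be the variable ideals generated by the neighbors of $x$ in $G$ and in $H$, respectively. The common edges of $G$ and $H$ generate an ideal which we denote by $C$. We shall bound the regularity of each step in the chain
$$IJ\subseteq IJ+C\subseteq I\cap J\subseteq S.$$
We begin with two standard observations.

\begin{lem} \label{easy}
\begin{itemize}
\item[(i)] If a variable ideal $W$ contains $P_x$ for every endpoint $x$ of an induced matching of $G$ with $k$ edges, then $\rho(I+W)\leq\rho(I)-k$.
\item[(ii)] If $t$ is a new variable, then $\rho(I+tP_x)=\rho(I)$ for every vertex $x$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The endpoints of the matching belong to $W$. The subgraph induced on these endpoints and on the vertices outside $W$ is the disjoint union of the matching and the subgraph induced outside $W$. Apply Lemma \ref{known}(i).

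(ii) The ideal $I+tP_x$ is the edge ideal of a graph in which $t$ and $x$ have the same neighbors. By the fold lemma, the independence complex of any of its induced subgraphs is homotopy equivalent to that of an induced subgraph of $G$. The equality follows from Hochster's formula.
\end{proof}

Auxiliary variables also bound the regularity of certain ideals of $S/K$.

\begin{lem} \label{rel}
Let $K$ be a proper monomial ideal, let $W_1$ and $W_2$ be variable ideals of $S$, and let $t_1,t_2$ be new variables. Then
\begin{itemize}
\item[(i)] $\reg\big((K+W_1)/K\big)\leq\rho(K+t_1W_1)$,
\item[(ii)] $\reg\big((K+(W_1\cap W_2))/K\big)\leq\rho(K+t_1W_1+t_2W_2)$.
\end{itemize}
\end{lem}

\begin{proof}
Set $M=(K+W_1)/K$ and $N=(K+(W_1\cap W_2))/K$.

(i) Multiplication by $t_1$ gives an exact sequence
$$0\longrightarrow M[t_1](-1)\longrightarrow (S/K)[t_1]\longrightarrow S[t_1]/(K+t_1W_1)\longrightarrow0.$$
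Adding the variable $t_1$ shows that $\rho(K)\leq\rho(K+t_1W_1)$. Therefore $\reg(M)+1\leq\rho(K+t_1W_1)+1$.

(ii) Let $r$ be the right hand side, and put $K'=K+t_2W_2\subseteq S[t_2]$. By (i), both $M$ and $M'=(K'+W_1)/K'$ have regularity at most $r$. The kernel of the natural surjection $M[t_2]\to M'$ is spanned by the monomials $t_2^jw$ with $j\geq1$ and $w\in(W_1\cap W_2)\setminus K$. Hence it is isomorphic to $N[t_2](-1)$, and so $\reg(N)+1\leq r+1$.
\end{proof}

The next lemma will handle the common edges. The set of variables generating $W$ is unrelated to $G$.

\begin{lem} \label{bicl}
For every vertex $x$ and every variable ideal $W$,
$$\rho(I+P_xW)\leq\rho(I).$$
\end{lem}

\begin{proof}
Put $L=I+(P_x\cap W)=(I+P_x)\cap(I+W)$. Then
$$(I+P_x)/L\cong(I+W+P_x)/(I+W).$$
By Lemmas \ref{rel}(i) and \ref{easy}(ii), this module has regularity at most $\rho(I+W+tP_x)\leq\rho(I)$. Since also $\rho(I+P_x)\leq\rho(I)$, we obtain $\rho(L)\leq\rho(I)$.

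Let $z_1,\ldots,z_k$ be the variables which lie in both $P_x$ and $W$, so that $L=I+P_xW+(z_1,\ldots,z_k)$. For each $j$,
$$\big(I+P_xW+(z_1,\ldots,z_{j-1})\big):z_j=I+P_{z_j}+P_x+W.$$
As $xz_j$ is an edge of $G$, Lemma \ref{easy}(i) shows that $\rho$ of this ideal is at most $\rho(I)-1$. Thus $L/(I+P_xW)$ has a filtration whose factors have regularity at most $\rho(I)$, and the lemma follows.
\end{proof}

\begin{lem} \label{common}
If $e=xy$ is an edge of both $G$ and $H$, then
$$(IJ:e)=I+J+P_xQ_y+P_yQ_x\qquad\text{and}\qquad\rho(IJ:e)\leq\rho(I)+\rho(J).$$
\end{lem}

\begin{proof}
Each of the four summands is contained in $(IJ:e)$. Conversely, this colon ideal is generated by the monomials $gh/\gcd(gh,e)$, where $g$ and $h$ are edges of $G$ and $H$. If $e$ does not divide $gh$, or if $e\in\{g,h\}$, such a monomial is divisible by $g$ or by $h$. Otherwise one endpoint of $e$ divides $g$ and the other divides $h$, and the monomial lies in $P_xQ_y+P_yQ_x$. This proves the equality.

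Now Lemma \ref{known}(i), followed by Lemma \ref{bicl} for $G$ and for $H$, gives
$$\rho(IJ:e)\leq\rho(I+P_xQ_y)+\rho(J+Q_xP_y)\leq\rho(I)+\rho(J).\qedhere$$
\end{proof}

We come to the middle step of the chain, for which a better estimate holds.

\begin{lem} \label{tor}
$\reg\big((I\cap J)/(IJ+C)\big)\leq\rho(I)+\rho(J)+1$.
\end{lem}

\begin{proof}
For a monomial $w$, let $\Gamma(w)$ be the graph on the copies of $w$ in which two copies are joined by a red edge if their variables are adjacent in $G$, and by a blue edge if they are adjacent in $H$. Then $w\in(I\cap J)\setminus(IJ+C)$ if and only if
\begin{itemize}
\item[(a)] both colors occur,
\item[(b)] no pair of copies has both colors, and
\item[(c)] every red edge meets every blue edge.
\end{itemize}
We divide these monomials into four classes.
\begin{itemize}
\item[$X_1$:] all edges of $\Gamma(w)$ have a common vertex.
\item[$X_2$:] $w\notin X_1$, and some color has exactly one edge.
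\item[$X_4$:] each color has two disjoint edges.
\item[$X_3$:] the remaining monomials.
\end{itemize}
If $w$ divides $w'$, then $\Gamma(w)$ is an induced subgraph of $\Gamma(w')$. So the index of the class does not decrease under multiplication, and it suffices to bound the regularity of the module of each class.

\medskip
{\bf Class $X_1$.} There are at least two edges, so their common vertex is unique. Its variable $x$ occurs only once in $w$, since a second copy would lie on an edge avoiding the first. Let $C_x$ be generated by the vertices adjacent to $x$ in both graphs. The monomials of $X_1$ with center $x$ are precisely the products $xv$ with
$$v\in(P_x\cap Q_x)\setminus K,\qquad K=I+J+(x)+C_x.$$
Multiplication within $X_1$ preserves the center. Hence the module of $X_1$ is the direct sum, over $x$, of the modules $\big((K+(P_x\cap Q_x))/K\big)(-1)$. By Lemmas \ref{rel}(ii), \ref{known}(i) and \ref{easy}(ii), each summand has regularity at most
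$$1+\rho(I+t_1P_x)+\rho(J+t_2Q_x)=\rho(I)+\rho(J)+1.$$

\medskip
{\bf Class $X_2$.} If both colors had a single edge, then $w$ would be in $X_1$ by (c). By symmetry, consider the monomials with a single blue edge $xy$. The variables $x$ and $y$ occur once, and they are not adjacent in $G$, by (b). Every red edge contains $x$ or $y$, and both possibilities occur because $w\notin X_1$. Thus, for an edge $xy$ of $H$ which is not in $G$, the monomials in question are precisely the products $xyv$ with
$$v\in(P_x\cap P_y)\setminus K,\qquad K=I+J+Q_x+Q_y.$$
Multiplication within $X_2$ preserves the distinguished edge and its color. So these monomials span a direct summand $\big((K+(P_x\cap P_y))/K\big)(-2)$. Since $x$ and $y$ are not adjacent in $G$, two applications of Lemma \ref{easy}(ii) give $\rho(I+t_1P_x+t_2P_y)=\rho(I)$. By Lemmas \ref{rel}(ii) and \ref{easy}(i), the summand has regularity at most
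$$2+\rho(I)+\rho(J+Q_x+Q_y)\leq\rho(I)+\rho(J)+1.$$

\medskip
{\bf Class $X_3$.} Here each color has at least two edges. Four or more pairwise intersecting edges have a common vertex, so $\Gamma(w)$ has two disjoint edges. By (c) they have the same color, say blue, and every red edge joins one of them to the other. The red edges pairwise intersect, because $w\notin X_4$. Consequently there are exactly two red edges, of the form $zx$ and $zy$, where $xy$ is blue. Every other blue edge contains $z$, and there is at least one such edge. The variables $x,y,z$ occur once, as there are no further red edges.

Fix a triple such that $zx,zy$ are edges of $G$ but not of $H$, while $xy$ is an edge of $H$ but not of $G$. The corresponding monomials are precisely the products $xyzv$ with
$$v\in Q_z\setminus K,\qquad K=I+J+P_x+P_y+P_z+Q_x+Q_y.$$
Multiplication within $X_3$ preserves the colored triangle, so they span a direct summand $\big((K+Q_z)/K\big)(-3)$. In the graph with edge ideal $J+tQ_z$, the new vertex $t$ is adjacent to neither $x$ nor $y$. Hence Lemmas \ref{rel}(i) and \ref{easy} bound the regularity of the summand by
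$$3+\rho(I+P_x+P_z)+\rho(J+tQ_z+Q_x+Q_y)\leq3+(\rho(I)-1)+(\rho(J)-1).$$

\medskip
{\bf Class $X_4$.} By (c), two disjoint red edges and two disjoint blue edges form an alternating $4$-cycle, and every edge of $\Gamma(w)$ has both ends on this cycle. By (b), its vertices are copies of four distinct variables. Let $u$ be their product. The monomials of $X_4$ belonging to $u$ are precisely the products $uv$ with
$$v\notin K=I+J+\sum_{x\mid u}(P_x+Q_x),$$
and they span a direct summand $(S/K)(-4)$. The two diagonals of the cycle are disjoint, so by (b) and (c) at most one color appears on them. The two edges of the other color form an induced matching of the corresponding graph. Applying Lemma \ref{easy}(i) with $k=2$ to that graph and with $k=1$ to the other one, we get $\rho(K)\leq\rho(I)+\rho(J)-3$. So this summand also has regularity at most $\rho(I)+\rho(J)+1$.
\end{proof}

Putting the steps together yields our first main result.

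\begin{thm} \label{main1}
Let $I$ and $J$ be the edge ideals of graphs $G$ and $H$. Then
$$\reg(IJ)\leq\max\Big(\big\{\reg(I)+\reg(J)\big\}\cup\big\{\reg(IJ:e)+2\mid e\in E(G)\cap E(H)\big\}\Big).$$
In particular,
$$\reg(IJ)\leq\reg(I)+\reg(J)+1.$$
\end{thm}

\begin{proof}
Lemmas \ref{known}(ii) and \ref{tor} give $\rho(IJ+C)\leq\rho(I)+\rho(J)+1$, that is,
$$\reg(IJ+C)\leq\reg(I)+\reg(J).$$
Let $e_1,\ldots,e_k$ be the common edges. For $j<i$, the ideal $(e_j):e_i$ is generated either by a variable or by $e_j$, and $e_j\in(IJ:e_i)$. Hence $\big(IJ+(e_1,\ldots,e_{i-1})\big):e_i$ is the sum of $(IJ:e_i)$ and a variable ideal. It follows that $(IJ+C)/IJ$ has a filtration whose $i$-th factor has regularity at most $\rho(IJ:e_i)+2$. This proves the first inequality. The second one follows from Lemma \ref{common}.
\end{proof}

\begin{cor} \label{disj}
If $G$ and $H$ have no common edge, then $\reg(IJ)\leq\reg(I)+\reg(J)$. If, in addition, $I$ and $J$ have linear resolutions, then so does $IJ$.
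\end{cor}

The bound of Corollary \ref{disj} is attained when $I$ and $J$ involve disjoint sets of variables. One common edge is enough to attain the bound of Theorem \ref{main1}.

\begin{prop} \label{sharp}
For all integers $r,r'\geq2$, there are edge ideals $I$ and $J$ with $\reg(I)=r$, $\reg(J)=r'$ and $\reg(IJ)=r+r'+1$.
\end{prop}

\begin{proof}
Let $G$ consist of the path with edges $p_1x,xy,yp_2$ and of $r-2$ further edges. Let $H$ consist of the path with edges $q_1x,xy,yq_2$ and of $r'-2$ further edges. The $r+r'-4$ further edges are taken pairwise disjoint and on new vertices, and $S$ has no other variables. By Lemma \ref{known}(i), $\reg(I)=r$ and $\reg(J)=r'$.

Lemma \ref{common} shows that $(IJ:xy)=I+J+(p_1q_2,p_2q_1)$. This is the edge ideal of a graph $F$. In $F$, every neighbor of $p_1$ is a neighbor of $y$. In $F\setminus y$, every neighbor of $p_2$ is a neighbor of $x$. By the fold lemma, we may delete $y$ and $x$ without changing the homotopy type of $\Ind(F)$. What remains is a union of $r+r'-2$ disjoint edges, whose independence complex is a sphere of dimension $r+r'-3$. By (\ref{tak}), the module $H^{r+r'-2}_{\mathfrak{m}}(S/IJ)$ is nonzero in degree two. Thus $\rho(IJ)\geq r+r'$, and Theorem \ref{main1} gives equality.
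\end{proof}

\section{Products of powers of edge ideals} \label{sec4}

To treat more factors, we sort monomials by the size of the largest matching they contain in each graph. If this matching is large, then the graph places no condition on membership in the product. If it is small, its vertices meet all edges of that graph. The second situation is described by the following filtration, which uses Banerjee's ordering in the same way as \cite[Lemma 3.1]{sf}.

\begin{lem} \label{chain}
Let $I$ be an edge ideal and let $N\geq1$. There are monomial ideals $I^N=K_0\subset K_1\subset\cdots\subset K_r=S$ with $K_l=K_{l-1}+(u_l)$, such that the monomials $u_l$ and the ideals $L_l=(K_{l-1}:u_l)$ satisfy
$$\deg(u_l)\leq2N-2,\qquad I\subseteq L_l,\qquad\rho(L_l)\leq\rho(I)+2N-2.$$
\end{lem}

\begin{proof}
The last step goes from $I$ to $S$, with $u_r=1$. For $1\leq j\leq N-1$, we pass from $I^{j+1}$ to $I^j$ by adding the minimal generators of $I^j$ in the order of \cite[Theorem 4.12]{b}. With this order, the colon ideal which belongs to a generator $u$ is the sum of $(I^{j+1}:u)$ and a variable ideal. In particular it contains $I$.

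Write $u$ as a product of $j$ edges. By \cite[Theorems 6.1 and 6.7]{b}, the ideal $(I^{j+1}:u)$ is generated by $I$ and by the monomials $z_0z_{2k+1}$, where $z_0,\ldots,z_{2k+1}$ is a walk with $k\geq1$ whose edges $z_1z_2,\ldots,z_{2k-1}z_{2k}$ are among the chosen factors of $u$, counted with multiplicity. Here $z_0$ may be replaced by any neighbor of $z_1$. Therefore
$$(I^{j+1}:u)=I+\sum_{x\mid u}P_xW_x$$
for suitable variable ideals $W_x$, where $P_x$ is generated by the neighbors of $x$. A product of two variable ideals has $\rho\leq1$ by \cite{ch}. So Lemma \ref{known}(i) gives $\rho(I^{j+1}:u)\leq\rho(I)+2j$.
\end{proof}

The next lemma is an algebraic form of the crown reduction from parameterized complexity \cite{cfj}. It rests on the theorem of Mendelsohn and Dulmage \cite{md}: if a set of vertices on one side of a bipartite graph is covered by a matching, and so is a set on the other side, then a single matching covers both sets.

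\begin{lem} \label{crown}
Let $W_1,\ldots,W_d$ be variable ideals, not necessarily distinct. If $\mathfrak{b}$ is a sum of ideals of the form $\prod_{j\in T}W_j$ with $T\subseteq\{1,\ldots,d\}$, then $\rho(\mathfrak{b})\leq d$.
\end{lem}

\begin{proof}
Call a monomial $b$ {\it matchable} if its copies can be assigned to distinct indices so that a copy assigned to $j$ lies in $W_j$. Such a monomial has degree at most $d$. We show that
$$\rho\big((\mathfrak{b}:b)+V\big)\leq d-\deg(b)$$
for every matchable $b$ and every variable ideal $V$. The lemma is the case $b=1$, $V=0$. We use descending induction on $\deg(b)$ plus the number of variables in $V$. Put $L=(\mathfrak{b}:b)+V$.

Suppose that $bx$ is matchable for some variable $x\notin V$. Then $(L:x)=(\mathfrak{b}:bx)+V$, and the induction hypothesis applies to $(L:x)$ and to $L+(x)$. We conclude from $\rho(L)\leq\max\{\rho(L:x)+1,\rho(L+(x))\}$.

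Suppose that there is no such variable. It is enough to show that $L=V$ or $L=S$. If $L\neq V$, there is a monomial $v\notin V$ such that $bv$ lies in one of the summands $\prod_{j\in T}W_j$ of $\mathfrak{b}$. Join each index $j$ to the copies of $bv$ which lie in $W_j$. This bipartite graph has a matching covering $T$ and a matching covering the copies of $b$. Hence one matching covers both. It cannot cover a copy $x$ of $v$, since $bx$ would then be matchable. So it matches $T$ into the copies of $b$. Thus $b\in\mathfrak{b}$ and $L=S$.
\end{proof}

From now on, $I_i=I(G_i)$ for $i\in[m]=\{1,\ldots,m\}$, and $a_1,\ldots,a_m$ are positive integers with sum $s$. We put $N=2s$ and
$$\Pi_A=\prod_{i\in A}I_i^{a_i}\quad\text{for }A\subseteq[m],\qquad\beta=\sum_{i=1}^m\rho(I_i)+3m(2N-2).$$

\begin{lem} \label{small}
If $A\subseteq D\subseteq[m]$, then $\rho\big(\Pi_A+\sum_{i\in D}I_i^N\big)\leq\beta$.
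\end{lem}

\begin{proof}
We may assume that $A\neq\emptyset$. For each $i\in D$, take the chain of Lemma \ref{chain} for $I_i$. Label a monomial outside $\Pi_A+\sum_{i\in D}I_i^N$ by recording, for each $i\in D$, the index of the first ideal of that chain which contains it. No entry of the label increases under multiplication. So it suffices to bound the regularity of the module of the monomials with a fixed label.

Let $u_i$ and $L_i$ now denote the monomial and the colon ideal selected by this label in the chain for $I_i$. Let $u$ be the least common multiple of the $u_i$, and set
$$L=\sum_{i\in D}\big(L_i:(u/u_i)\big),\qquad d=\sum_{i\in D}\deg(u_i)\leq m(2N-2).$$
The monomials with our label are the products $uv$ with $v\notin L+(\Pi_A:u)$. Their module is
\begin{equation} \label{piece}
\big(S/(L+(\Pi_A:u))\big)(-\deg(u)).
\end{equation}
For each $i\in D$ and each copy $x$ of $u_i$, take the ideal generated by the neighbors of $x$ in $G_i$. This gives a list $W_1,\ldots,W_d$ of variable ideals. Let $\mathfrak{b}$ be the sum of all products $\prod_{j\in T}W_j$ which are contained in $(\Pi_A:u)$, the empty product being $S$. We claim that
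$$L+(\Pi_A:u)=L+\mathfrak{b}.$$

Let $v\notin L$ be a monomial with $uv\in\Pi_A$. Number the copies of each variable $x$ in $uv$. Regard the first $\deg_x(u)$ of them as copies of $u$, the first $\deg_x(u_i)$ as copies of $u_i$, and those not in $u$ as copies of $v$. Choose pairwise disjoint pairs of copies which carry $a_i$ edges of $G_i$ for each $i\in A$. Since $uv/u_i\notin L_i$ and $I_i\subseteq L_i$, each pair chosen for $G_i$ contains a copy of $u_i$. Hence such a pair either lies in $u$, or consists of a copy of $u_i$ and a copy $z$ of $v$. In the second case it determines an index $j$ with $z\in W_j$, and different pairs determine different indices. Let $T$ be the set of these indices. Then $v\in\prod_{j\in T}W_j$. Each $z$ may be replaced by any variable of its $W_j$, so $u\prod_{j\in T}W_j\subseteq\Pi_A$. Thus $v\in\mathfrak{b}$, which proves the claim.

By Lemmas \ref{known}, \ref{chain} and \ref{crown}, the module (\ref{piece}) has regularity at most
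$$\deg(u)+\rho(L)+\rho(\mathfrak{b})\leq d+\sum_{i\in D}\big(\rho(I_i)+2N-2\big)+d\leq\beta.\qedhere$$
\end{proof}

It remains to remove the high powers, which leads to our second main result.

\begin{thm} \label{main2}
Let $I_1,\ldots,I_m$ be edge ideals and let $a_1,\ldots,a_m$ be positive integers with sum $s$. Then
$$\reg(I_1^{a_1}\cdots I_m^{a_m})\leq\reg(I_1)+\cdots+\reg(I_m)+12ms.$$
\end{thm}

\begin{proof}
For $A\subseteq D\subseteq[m]$ and $B\subseteq[m]\setminus D$, let $M(A,B,D)$ be the image of $\bigcap_{i\in B}I_i^N$ in $S/(\Pi_A+\sum_{i\in D}I_i^N)$. For $i\notin B\cup D$, comparing monomial bases gives an exact sequence
$$0\longrightarrow M(A,B\cup\{i\},D)\longrightarrow M(A,B,D)\longrightarrow M(A,B,D\cup\{i\})\longrightarrow0.$$
Starting from Lemma \ref{small}, induction on $|B|$ yields $\reg(M(A,B,D))\leq\beta+|B|$.

For a monomial $w$, let $D(w)=\{i\mid w\notin I_i^N\}$. Suppose that $w\in\Pi_A$ and that $i\notin A\cup D(w)$. A generator of $\Pi_A$ dividing $w$ occupies at most $2(s-a_i)$ copies, whereas $w$ carries $2s$ disjoint edges of $G_i$. At least $a_i$ of these edges avoid the occupied copies, so $w\in\Pi_{A\cup\{i\}}$. Repeating this argument, we see that $w\in\Pi_{[m]}$ if and only if $w\in\Pi_{D(w)}$.

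Classify the monomials outside $\Pi_{[m]}$ by the set $D(w)$, which can only shrink under multiplication. By the previous paragraph, the module of the class $D(w)=D$ is $M(D,[m]\setminus D,D)$. Therefore
$$\reg(\Pi_{[m]})\leq\beta+m+1=\sum_{i=1}^m\reg(I_i)+12ms-6m+1.\qedhere$$
\end{proof}

For fixed edge ideals, the regularity in Theorem \ref{main2} is at most $2s$ plus a constant (see \cite{bc}). By (\ref{pow}), when $m=1$ this constant is controlled by the regularity of the ideal. Our last result shows that this fails for $m=2$.

\begin{prop} \label{mixed}
For every $k\geq2$, there are edge ideals $I$ and $J$ with $\reg(I)=\reg(J)=2$ and $\reg(I^kJ^k)\geq5k-1$.
\end{prop}

\begin{proof}
Take $5k$ vertices $x_i,y_i,z_i,p_i,q_i$ with $i\in\mathbb{Z}/k\mathbb{Z}$. Let both $G$ and $H$ contain the complete graph on the set $U$ of all $x_i$ and $y_i$. The other edges of $G$ are $x_ip_i$ and $y_iz_i$, and the other edges of $H$ are $x_iq_i$ and $y_iz_{i+1}$. In both graphs the vertices outside the clique $U$ are independent, so the complements are chordal. By Fr\"oberg's theorem \cite{f}, $I=I(G)$ and $J=I(H)$ have regularity two.

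Let $w$ be the product of all the variables. A minimal generator of $I^kJ^k$ which divides $w$ is a product of $2k$ disjoint edges. Every edge meets $U$ and $|U|=2k$, so each of these edges has exactly one endpoint in $U$, and together they cover $U$. The edges between the $y_i$ and the $z_i$ form a cycle of length $2k$, which has one perfect matching in $G$ and one in $H$. If the first is used, the remaining edges must be the $x_iq_i$. If the second is used, they must be the $x_ip_i$. Thus exactly two minimal generators divide $w$, namely $w/(p_1\cdots p_k)$ and $w/(q_1\cdots q_k)$. Their least common multiple is $w$, so the relation between them is a minimal first syzygy of degree $5k$.
\end{proof}

\end{document}
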